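# Catenable Visibility Maps and Point Location in Compressed Simple Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *catenable ray shooting problem*, we maintain simple polygonal chains of at most $n$ edges that can be cut, copied and joined end to end. A query asks for the first edge hit by a horizontal ray. Joining two chains translates the second one, so a single update can replace $\Theta(n)$ chords of the visibility map. Standard techniques give about $\sqrt n$ time per operation. We show that no polynomial dependence on $n$ is needed:

- We give a deterministic, confluently persistent structure that supports every operation in $2^{O(\sqrt{\log n\log\log n})}$ worst case time. Alternatively, it achieves polylogarithmic query time with $O(n^\epsilon)$ update time.
- A simple polygon generated by a grammar with $g$ rules admits point-in-polygon queries in $2^{O(\sqrt{g\log g})}$ time, preprocessing included.
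- Simplicity is essential. Under the Exponential Time Hypothesis, self-intersecting chains require $n^{\Omega(1)}$ time per operation, and so does testing whether a catenation is simple.

## 1 Introduction

A *chain* is a sequence of nonzero vectors in $\mathbb R^2$. We draw it by laying the vectors end to end as *edges*, starting at the origin. The chain is *simple* if the resulting curve visits no point twice. The *catenation* $C_1C_2$ is the concatenation of the two sequences; geometrically, $C_2$ is translated to the end of $C_1$. We wish to support:

- **Edge**$(v)$: return the chain with the single vector $v$.
- **Catenate**$(C_1,C_2)$: return $C_1C_2$, which is promised to be simple.
- **Subchain**$(C,i,j)$: return the chain formed by edges $i,\dots,j$ of $C$.
- **Shoot**$(C,\rho)$: return the first edge of $C$ hit by the horizontal ray $\rho$, if there is one.

No operation destroys its arguments. A chain can therefore be reused, and $g$ operations can produce exponentially many edges. We denote by $n$ a known upper bound on the length of any chain.

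We work in the real RAM. For integer vectors with coordinates of magnitude at most $U$, all numbers involved have $O(\log(nU))$ bits. We assume that the vertices of a chain have distinct heights, that a query ray is at a different height from all of them, and that it starts off the chain. Equal heights are handled by the usual symbolic shear, which commutes with translations.

### 1.1 Motivation of Catenable Chains

Curves are often specified by relative moves, as in chain codes and turtle programs. Editing one move displaces everything after it. Such an edit amounts to $O(1)$ of our operations, but to $\Theta(n)$ updates of a conventional point location structure.

A second motivation is hierarchical input. A *grammar* is a list of rules, each defining a symbol as a vector or as the catenation of two earlier symbols. One would like to query the generated curve without expanding it. This is easy if the two parts of every rule have disjoint bounding boxes, and NP-hard if they may cross. Simple curves lie in between, since their parts may interlock or spiral around each other arbitrarily.

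The question is whether the absence of crossings alone removes the polynomial dependence on $n$. We know of no published statement of it in this exact form. This paper answers it affirmatively.

### 1.2 Previous Results

**Static Chains.** Chazelle [4] computed the horizontal visibility map of a simple chain in linear time. With Kirkpatrick's structure [8], it answers **Shoot** in $O(\log n)$ time. Amato, Goodrich and Ramos [1] gave a randomized alternative, and Dallant and Iacono [5] recently simplified the deterministic algorithm. Chazelle's algorithm merges coarse maps of two subchains in time $n^{1-c}$ for a small constant $c>0$. This suffices for a linear-time construction, but remains polynomial per merge.

**Dynamic Subdivisions.** Polylogarithmic bounds are known when individual edges are inserted and deleted [6, 11]. These structures store absolute positions, and support neither translation nor copying. For our operations, the best bound we are aware of is the folklore one. Cut each chain into blocks of about $\sqrt n$ edges, and keep a static structure and an offset per block. Updates then take $O(\sqrt n)$ time and queries $O(\sqrt n\log n)$.

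**Hierarchical Input.** Bentley, Ottmann and Widmayer [3] showed that basic questions about hierarchically defined layouts are NP-hard, and studied restrictions that make them tractable.

### 1.3 Our Results

Table 1 lists our bounds.

| chains | query | update | remark |
|---|---|---|---|
| simple | $2^{O(\sqrt{\log n\log\log n})}$ | $2^{O(\sqrt{\log n\log\log n})}$ | Theorem 1(a) |
| simple | $(\log n)^{O(1/\epsilon)}$ | $O(n^\epsilon)$ | Theorem 1(b) |
| arbitrary | $n^{\Omega(1)}$ for queries or updates | | under ETH, Theorem 2 |

*Table 1: Summary of results. The upper bounds are deterministic and worst case.*

The results concern horizontal rays and translations. We do not handle arbitrary rotations, and we leave open whether all operations can take polylogarithmic time.

**Techniques.** As in the method of Overmars and van Leeuwen [12], we store a chain in a balanced tree and recompute a summary at every new node. The tree has degree $\Theta(m)$. A query recurses into only $O(\log m)$ children of a node, through a hierarchy of independent sets in the manner of Kirkpatrick [8]. The summaries are built by a search that recurses into only two children of a node.

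Several ingredients are Chazelle's [4]: the two-sided boundary, rays that wrap around, coarse maps whose regions have few sides, the use of planarity in ray shooting, and the use of a subchain's own chords to guide a search. Linking disjoint chains by horizontal segments is a standard device; see, e.g., [2]. We do not rely on [5], but it also descends from [4], and parts of Sections 2 and 4 may overlap with it. Our contribution is to build coarse maps for arbitrary subsets of a node's children, and thereby reduce the cost of both shooting and merging to $n^{o(1)}$.

## 2 Corridor Decompositions

In this section, a simple chain is cut into consecutive subchains called *parts*, and $T$ is a nonempty set of parts. We summarize the horizontal visibility among the parts of $T$ in $O(|T|)$ words. The parts outside $T$ are ignored.

### 2.1 Chords and Joints

We let a ray that leaves at one horizontal infinity re-enter at the other. Horizontal lines thus become circles, and adding two poles turns the plane into a sphere.

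Let $\eta>0$ be a symbolic infinitesimal. A horizontal line is *regular* if its distance from every vertex is at least $\eta$. All our rays lie on regular lines. A regular line that meets $T$ is cut by $T$ into *chords*. An end of a chord is a *port*; it is a point of an edge together with a side of that edge. The two ends of a chord are *mates* in $T$.

**Bridges.** The connected components of $T$ are simple chains. Let $v$ be the top vertex of one of them. If the horizontal line through $v$ meets $T$ elsewhere, we draw a *bridge* from $v$ rightwards to the first point of $T$. Bridges lie at distinct heights, and no regular line meets them.

Each component starts at most one bridge, which ends on a component with a higher top. Hence the parts and bridges form a plane forest. The trees of this forest have disjoint height ranges. Otherwise, the line through the lower of the tops of two overlapping trees would meet a part of the other tree, and a bridge would lead from that top to a higher component.

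Consequently, both ends of a chord lie on the same tree, and we may treat each tree separately. The complement of a tree in the sphere is a disk, whose boundary is the closed *walk* around the tree. Chords are disjoint cross-cuts of this disk. A *corner* is an occurrence on the walk of a vertex or of an end of a bridge.

Cut the disk along all chords at the heights $y(v)\pm\eta$, where $v$ ranges over the vertices of the tree. The resulting *faces* form a tree under adjacency, which we call the *dual tree*. A face is a *joint* if it has a corner on its boundary.

**Lemma 1.** *Every face has at most three chords, and a face with three chords is a joint. No chord enters the interior of a joint, and no two joints are adjacent. Given a corner and its incident edges and bridge, its joint can be computed by shooting $O(1)$ rays at $T$.*

*Proof.* Call the open strip between heights $y(v)-\eta$ and $y(v)+\eta$ the *slab* of $v$. Between two consecutive slabs, every face is a trapezoid with two chords and no corner.

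Within the slab of $v$, the edges not incident to $v$ cross from bottom to top. They cut the slab into trapezoids, or leave it whole if there are none. Only the piece containing $v$ is subdivided further, as follows.

- If $v$ has one edge above it and one below, the resulting faces have two chords each.
- Otherwise, all edges of $v$ lie on one side, say below. If there are two, the face between them has one chord. The remaining face has at most two chords below $v$ and one above. A bridge from $v$ splits this face into a face with one chord and a face with two.

The topmost and bottommost joints also contain the polar caps, which hold no chord of this tree. This proves the first two sentences of the lemma.

For the last, shoot from the ports that the edges of $v$ have at heights $y(v)\pm\eta$. If one of these two heights has no such port, shoot left and right at that height from the point vertically aligned with $v$. This finds all chords of the faces just described. ∎

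### 2.2 Corridors

A *mark* is a corner located at an end of a part of $T$ or at an end of a bridge. The $O(|T|)$ marks cut the walks into *arcs*. Every arc is either a side of a bridge or an interval of one side of one part.

A *fork* for three marks is a face with three chords, each of which cuts off one of these marks from the face. A joint is *critical* if it contains a mark or is a fork. Remove the critical joints from the dual trees. Each remaining component is a *corridor*, and the closed intervals in which it meets the walk are its *walls*.

**Lemma 2.** *There are $O(|T|)$ critical joints and corridors. A corridor has at most two walls, each lying on one side of one part. Every port lies on exactly one wall, and its mate lies on a wall of the same corridor.*

*Proof.* In each dual tree, consider the minimal subtree containing the joints with marks. The forks are its nodes of degree three, so there are fewer forks than marks. Every corridor is adjacent to a critical joint, and each joint has at most three neighbors. This gives the counts.

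Suppose that a corridor is adjacent to three critical joints. Beyond each of the three separating chords lies a mark. The median of the three joints in the dual tree is then a fork inside the corridor. By Lemma 1 it is a joint, and hence critical, which is a contradiction. So a corridor is bounded by at most two chords, and has at most two walls.

A wall contains no mark, so it lies within an arc. That arc is not a side of a bridge, because such a side belongs to a joint with a mark. The last claim holds because no chord enters the interior of a joint and no two joints are adjacent. ∎

Let $H(T)$ be the graph on $T$ in which two distinct parts are adjacent if some corridor has a wall on each. By Lemma 2, the ends of any chord lie on equal or adjacent parts.

**Lemma 3.** *$H(T)$ has an independent set of size at least $|T|/6$, which can be found greedily.*

*Proof.* For each edge of $H(T)$, choose a corridor that witnesses it. A bounding chord of that corridor joins its two walls. Shorten each part slightly at both ends, so that the parts become disjoint and still contain the ends of the chosen chords. Contracting the parts gives a plane drawing of $H(T)$. We may therefore repeatedly select a vertex of degree at most five and delete it with its neighbors. ∎

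## 3 The Ray Shooting Structure

Fix an integer $m\ge2$, and let $s=\lfloor\log_{6/5}(2m)\rfloor+1$.

**Structure.** We store the edges of a chain, in order, at the leaves of an $(m,2m)$-tree. All leaves have the same depth. Internal nodes have between $m$ and $2m$ children, except that the root may have as few as two. The height is at most $h=\lfloor\log_m n\rfloor+1$.

A node $u$ represents the subchain $C(u)$ formed by its leaves. It stores its number of edges, first and last edges, height range, and top vertex with the incident edges. It also stores the starting position and starting index of each child. All coordinates and indices at $u$ are relative to the start of $C(u)$.

Regard the children of $u$ as parts, and let $T_0$ be the set of all of them. While $T_j\neq\emptyset$, choose an independent set $I_j$ of $H(T_j)$ by Lemma 3, and put
$$T_{j+1}=T_j\setminus I_j.$$
The sequence reaches the empty set after at most $s$ steps. For each nonempty $T_j$, node $u$ stores:

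- the critical joints and corridors of $T_j$;
- the walls on each side of each part, in sorted order;
- the intervals into which the height ranges of the parts of $I_j$ cut the $y$-axis, each with one part of $I_j$ that covers it, if any.

A port or corner is stored with its side and with the indices and coordinates of its edges. Two positions on the same side can thus be compared in $O(1)$ time. The sets $T_j$ shrink geometrically, so $u$ occupies $O(m)$ words.

**Query.** A ray may start at a port, in which case its starting point is not counted as a hit until the ray has made a full turn. Each recursive call returns the first port hit, or *nil* if the line of the ray misses the subchain.

**Lemma 4.** *At a node of height $i$, the first port hit by a ray on a regular line can be found in $O(s^{i+1})$ time.*

*Proof.* A leaf takes constant time. At an internal node, we compute the first hit in $T_j$ for decreasing $j$, starting with *nil* for the empty set.

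Let $x$ be the first hit in $T_{j+1}$. Consider the crossings of the ray with $T_j$ that precede $x$, or all its crossings during one turn if $x$ is *nil*. They lie on parts of $I_j$, and consecutive ones are joined by chords of $T_j$. Since $I_j$ is independent, they all lie on a single part $Z$. If there are any such crossings, we can identify $Z$:

- If $x$ is not *nil*, the last of them is the mate of $x$ in $T_j$. Hence $Z$ carries the other wall of the corridor of $T_j$ containing $x$.
- If $x$ is *nil*, then $Z$ is the only part of $I_j$ whose height range contains the line.

In both cases, a binary search in $O(\log m)$ time yields at most one candidate in $I_j$. We query the candidate recursively and keep the nearer of its answer and $x$. The result is the first hit in $T_j$.

The time satisfies $Q(i)\le s\,Q(i-1)+O(s^2)$, which gives $Q(i)=O(s^{i+1})$. ∎

**Shoot** applies Lemma 4 at the root, and discards the answer if the ray passed through infinity to reach it.

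## 4 Constructing a Node

We now build the data of a node whose children are already built. The difficulty is to find the forks, as a fork can occur at any of the vertices below the node.

### 4.1 Searching for a Fork

Let $T$ be a set of children of the new node. A *mate query* asks for the mate in $T$ of a given port.

**Lemma 5.** *Let $J$ be an arc of $T$ on a part $Z$ of height $i$, and let $a,b,c$ be distinct marks on the same walk as $J$. With $O(m2^i)$ mate queries and $m^{O(1)}2^i$ additional time, we can list $O(m2^i)$ corners that include every corner in the interior of $J$ belonging to a fork for $a,b,c$.*

*Proof.* A chord divides the walk into two open intervals. Exactly one of them contains at most one of $a,b,c$. We call it the *minor interval* of the chord.

We visit internal nodes of the subtree of $Z$, starting at its root. At a node $w$, we use the stored decomposition for the set of all children of $w$. We refer to its joints, corridors and walls as those *of $w$*. They describe visibility in $C(w)$ alone. The visit consists of three steps:

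1. List the corners of the critical joints of $w$ that lie in the interior of $J$.
2. For every port $x\in J$ that is an end of a chord of a critical joint of $w$, find its mate in $T$. Record the minor interval of the resulting chord of $T$.
3. Say that a wall of $w$ *survives* if its interior has a point that is interior to $J$ and lies in none of these minor intervals. For every surviving wall, visit the child of $w$ that carries it, unless that child is a leaf.

Two observations complete the proof.

**Observation 1.** *Every corner $v$ in the interior of $J$ that belongs to a fork for $a,b,c$ is listed.*

*Proof.* By Lemma 1, any chord on this walk lies in the closure of one of the three pieces cut off by the fork. The side of the chord away from the fork thus contains at most one of $a,b,c$. Hence $v$ lies in no minor interval.

Suppose that $w$ is visited and $v$ is interior to a side of $C(w)$. This holds at the root of $Z$. If $v$ belongs to a critical joint of $w$, Step 1 lists it. Otherwise, $v$ is interior to a wall of $w$, and this wall survives. The wall contains no mark of $w$, so $v$ is interior to a side of the child that carries it. That child is not a leaf, because a single edge has no interior corner. It is therefore visited, and the claim follows by induction on the height. ∎

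**Observation 2.** *At most two walls of $w$ survive.*

*Proof.* By Lemma 2, it suffices to show that all surviving walls belong to one corridor. Suppose that two of them belong to different corridors, and let $z,z'$ be points witnessing their survival. These points lie on the same side of $C(w)$. The interval $[z,z']$ of that side is contained in $J$, so it is also an interval of the walk of $T$.

Some chord of a critical joint of $w$ separates the two corridors. It has exactly one end $x$ in $[z,z']$. Moreover, $x\ne z,z'$, because these points are interior to walls. Step 2 found the mate $x'$ of $x$ in $T$.

We claim that $x'\notin[z,z']$. Otherwise, the first point of $T$ seen from $x$ would lie on $C(w)$. Then $x'$ would also be the mate of $x$ in $C(w)$, and the separating chord would have both ends in $[z,z']$.

Thus the chord $xx'$ separates $z$ from $z'$ on the walk of $T$. One of them lies in its minor interval, which is a contradiction. ∎

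By Observation 2, at most $2^i$ nodes are visited. Each visit lists $O(m)$ corners, makes $O(m)$ mate queries, and compares $O(m)$ intervals of the walk. This proves the lemma. ∎

### 4.2 Assembling the Decompositions

**Lemma 6.** *Let $u$ be a node of height $i$ such that $C(u)$ is simple and all proper descendants of $u$ have been built. Then $u$ can be built in $m^{O(1)}(2s)^i$ time, without modifying any descendant.*

*Proof.* The offsets, end edges, height range and top vertex follow directly from those of the children. A ray can be shot at any set $T$ of children in $O(ms^i)$ time, by applying Lemma 4 to each of them. In particular, this answers a mate query. We compute the decomposition of $T$ as follows.

1. For the top vertex $v$ of each component, shoot rightwards from the point at distance $\eta$ above $v$. If an edge is hit, the bridge from $v$ ends on that edge. Otherwise, $v$ has no bridge.
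2. Sort the marks along the sides of each part, and link the arcs into walks.
3. Apply Lemma 5 to every arc on a part and every triple of marks on its walk. There are $O(m^4)$ such combinations.
4. Use Lemma 1 to compute the joint of every mark and every listed corner. Keep the critical ones, recognizing them by comparing their ports with the marks. Remove duplicates.
5. Sort the ports of the critical joints along the walks, and read off the walls, the corridors and $H(T)$.

Every critical joint is found. A joint with a mark is computed directly. Any other critical joint is a fork with a corner interior to an arc on a part, and Lemma 5 lists that corner.

These steps shoot $m^{O(1)}2^i$ rays and take $m^{O(1)}(2s)^i$ time. We run them for $T_0$, choose $I_0$ by Lemma 3, and continue with $T_1,T_2,\dots$. There are at most $s=O(\log m)$ rounds. ∎

## 5 The Catenable Structure

**Updates.** **Edge** creates a leaf. For **Catenate** and **Subchain**, we apply the standard join and split algorithms for $(a,b)$-trees [10], copying each node that would be changed. The resulting tree has $O(h)$ new nodes and shares all its other nodes with the arguments.

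The data at a shared node remain valid, because they depend only on its own subtree and are relative to its first vertex. Every new node represents a subchain of the result, which is simple. We can therefore build the new nodes bottom-up by Lemma 6. An update takes
$$h\cdot m^{O(1)}(2s)^h$$
time and adds $O(mh)$ words. By Lemma 4, a query takes $O(s^{h+1})$ time.

**Choice of $m$.** Recall that $s=O(\log m)$ and $h\le 1+\log n/\log m$. If $\log m=\Theta(\sqrt{\log n\log\log n})$, the logarithms of both bounds are
$$O\Big(\log m+\frac{\log n\,\log\log m}{\log m}\Big)=O\big(\sqrt{\log n\log\log n}\big).$$
If instead $m=\lceil n^{c\epsilon}\rceil$ for a sufficiently small constant $c>0$, then $h=O(1/\epsilon)$. We have proved:

**Theorem 1.** *Simple chains of at most $n$ edges can be maintained deterministically and non-destructively under **Edge**, **Catenate**, **Subchain** and **Shoot**, with either of the following worst case bounds:*

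*(a) $2^{O(\sqrt{\log n\log\log n})}$ time per operation;*

*(b) $(\log n)^{O(1/\epsilon)}$ time per query and $O(n^\epsilon)$ time per update, for any constant $0<\epsilon<1$.*

**Corollary 1.** *Let a grammar with $g$ rules generate the boundary of a simple polygon with $n$ edges. After $g\cdot2^{O(\sqrt{\log n\log\log n})}$ preprocessing time, we can decide whether a point off the boundary is inside the polygon in $2^{O(\sqrt{\log n\log\log n})}$ time. Both bounds are $2^{O(\sqrt{g\log g})}$.*

*Proof.* Discard the unused symbols. The final rule divides the boundary into two simple chains, and every other symbol generates a subchain of one of them. We build these two chains with one operation of Theorem 1(a) per rule.

The turn at the top vertex determines the orientation of the polygon; suppose that it is counterclockwise. Shoot rightwards from the query point at both chains. The point is inside exactly when an edge is hit and the first such edge is directed upwards. Finally, $n\le2^g$. ∎

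## 6 General Chains

Theorem 1 relies on a promise of simplicity that it never checks. We show that the promise can be neither dropped nor verified in subpolynomial time.

We use the following consequence of the Exponential Time Hypothesis (ETH). There is a constant $\gamma>0$ such that Subset Sum on $k$ positive integers of $O(k)$ bits cannot be solved in $O(2^{\gamma k})$ time. This follows from the sparsification lemma [7] and the textbook reduction from 3-SAT. Both constructions below are geometric forms of known Subset Sum encodings, for hierarchical layouts [3] and for compressed strings [9].

**Theorem 2.** *Under ETH, there is a constant $\delta>0$ for which the following holds. No deterministic structure for chains with $b$-bit integer coordinates, using $n^\delta b^{O(1)}$ bit operations per operation, can*

*(i) support **Edge**, **Catenate** and **Shoot** on arbitrary chains; or*

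*(ii) support **Edge** and **Catenate** on simple chains while reporting whether each catenation is simple.*

*Proof.* Let $a_1,\dots,a_k$ and $t$ be an instance of Subset Sum, with $0\le t\le\sum_j a_j$. In each case, we solve it by $O(k)$ operations on chains with $O(2^k)$ edges and $O(k)$-bit coordinates. Taking $\delta=\gamma/2$ then gives a contradiction.

*(i)* Let $W_0$ consist of the vectors $(0,1),(0,-1)$, and define
$$W_j=W_{j-1}\,(a_j,0)\,W_{j-1}\,(-a_j,0).$$
Every $W_j$ ends at the origin. The vertical edges of $W_k$ have exactly the subset sums as their $x$-coordinates. Hence the rightward ray from $(t-\frac12,\frac12)$ has its first hit at $x=t$ if and only if the instance has a solution.

*(ii)* Given positive integers $c_1,\dots,c_k$ with $c_j>\sum_{l<j}c_l$, let $K_0$ consist of $(1,2),(1,-2)$, and define
$$K_j=K_{j-1}\,\Big(3\big(c_j-\textstyle\sum_{l<j}c_l\big)-2,\;0\Big)\,K_{j-1}.$$
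The *comb* $K_k$ is $x$-monotone. It has a spike of height 2 over $[3\alpha,3\alpha+2]$ for every subset sum $\alpha$ of the $c_j$.

Put $M=1+\sum_j a_j$. Form $C_1$ from the comb for $c_j=2^{j-1}M+a_j$ by appending three edges: rightwards to $x=3\cdot2^kM$, upwards to $y=3$, and leftwards to $x=3((2^k-1)M+t)+2$. Let $C_2$ be the comb for $c_j=2^{j-1}M$, with all its vectors negated. Both chains are simple.

In $C_1C_2$, the spikes of $C_2$ hang down from $y=3$ over the intervals $[3\beta,3\beta+2]$, where $\beta=iM+t$ and $0\le i<2^k$. The catenation fails to be simple exactly when a lower spike and an upper spike occupy the same interval. This happens exactly when, for some $S\subseteq\{1,\dots,k\}$ and some $i$,
$$M\sum_{j\in S}2^{j-1}+\sum_{j\in S}a_j=iM+t.$$
Both $\sum_{j\in S}a_j$ and $t$ lie in $[0,M)$. So such $S$ and $i$ exist if and only if the instance has a solution. ∎
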